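# A short proof that centric radical subgroups determine saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broto, Castellana, Grodal, Levi and Oliver proved that the saturation axioms for a fusion system need only be checked on a suitable generating family of subgroups, such as the centric subgroups. We give a short proof of the general form of their theorem. It consists of one lemma on Sylow subgroups and one maximal-counterexample argument, and it never passes to another fusion system. The only results assumed are Sylow's theorems and the fact that normalizers grow in finite $p$-groups.

## 1. Introduction

### Definitions

Let $S$ be a finite $p$-group. A *fusion system* $\mathcal F$ over $S$ is a category whose objects are the subgroups of $S$ and whose morphisms are injective homomorphisms. It contains all conjugation maps $c_x\colon y\mapsto xyx^{-1}$ with $x\in S$, and each morphism is an isomorphism in $\mathcal F$ followed by an inclusion.

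The words *morphism*, *isomorphism*, *automorphism*, *conjugate*, *class* and *extends* always refer to $\mathcal F$. We regard each morphism as an isomorphism onto its image. The symbol $<$ denotes proper inclusion.

For $R\le N_S(X)$, let $\operatorname{Aut}_R(X)$ be the group of automorphisms of $X$ induced by $R$, and put $\operatorname{Aut}_S(X)=\operatorname{Aut}_{N_S(X)}(X)$. The groups $\operatorname{Out}_S(X)$ and $\operatorname{Out}_{\mathcal F}(X)$ are the quotients of $\operatorname{Aut}_S(X)$ and $\operatorname{Aut}_{\mathcal F}(X)$ by $\operatorname{Inn}(X)$. For an isomorphism $\theta\colon X\to Y$ and $K\le\operatorname{Aut}_{\mathcal F}(X)$, put
$$
{}^\theta K=\theta K\theta^{-1},\qquad
N_\theta=\{x\in N_S(X)\mid \theta c_x\theta^{-1}\in\operatorname{Aut}_S(Y)\}.
$$

A subgroup $Y\le S$ is

- *fully normalized* (*fully centralized*) if it maximizes $|N_S(Y)|$ (respectively $|C_S(Y)|$) in its class;
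- *fully automized* if $\operatorname{Aut}_S(Y)$ is a Sylow $p$-subgroup of $\operatorname{Aut}_{\mathcal F}(Y)$;
- *receptive* if every isomorphism $\theta\colon X\to Y$ extends to $N_\theta$;
- *centric* if $C_S(X)\le X$ for every conjugate $X$ of $Y$.

A class is *saturated* if it satisfies the two axioms of [BLO1]:

**(I)** Every fully normalized member is fully centralized and fully automized.

**(II)** Every fully centralized member is receptive.

The system $\mathcal F$ is *saturated* if all its classes are.

**Theorem** ([BCGLO, Theorem 2.2]). *Let $\mathcal F$ be a fusion system over a finite $p$-group $S$, and let $\mathcal H$ be a union of saturated classes. Assume that every morphism is a composite of restrictions of morphisms between members of $\mathcal H$. Assume also that*

$(*)$ *every class of centric subgroups not in $\mathcal H$ has a member $X$ with $\operatorname{Out}_S(X)\cap O_p(\operatorname{Out}_{\mathcal F}(X))\ne1$.*

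*Then $\mathcal F$ is saturated.*

Condition $(*)$ forces $\mathcal H$ to contain the centric radical subgroups, that is, the centric $X$ with $O_p(\operatorname{Out}_{\mathcal F}(X))=1$. The family $\mathcal H$ need not be closed under overgroups. If $\mathcal H$ is the set of centric subgroups, then $(*)$ is vacuous and we obtain Theorem A of [BCGLO]. The results of that paper on linking systems and constrained systems are independent of this theorem and are not treated here.

### Previous proofs

The centric case was also proved by Puig [Pu], in the language of Frobenius categories. For the general statement, the simplest proof I know is the original one, and the later treatments I know refer to it or follow it; see [AKO, Theorem I.3.10] and [Ol, §1]. Broto, Levi and Oliver [BLO2, §4] extend the theorem to discrete $p$-toral groups by following that proof as closely as possible. Grazian and Henke [GH, §2] extract a class-by-class refinement from its lemmas.

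The original proof adds one class at a time to $\mathcal H$. For the class of a fully normalized subgroup $P$, it has three stages.

1. It reformulates saturation using three auxiliary axioms [BCGLO, Lemma 2.3].
2. It transfers the problem to the normalizer system $N_{\mathcal F}(P)$ and back [BCGLO, Lemma 2.4]. This uses fully normalized pairs and the proof of [BLO1, Proposition A.2] on $K$-normalizers. Its main step is an induction that repeatedly subdivides and reduces chains of morphisms, in order to map the normalizer of each conjugate of $P$ into $N_S(P)$.
3. Inside an auxiliary fusion system over $N_S(P)$, a second induction extends every automorphism of $P$ to a certain larger group $P^*$. The axioms for $P$ are then deduced from those for $P^*$ [BCGLO, Lemma 2.5].

### What is new

The theorem is not new; the contribution is the proof. We replace the two inner inductions, and the passage to the normalizer system between them, by one statement (Proposition 3):

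> Every isomorphism $X\to P$ is the restriction of a morphism $N_S(X)\to N_S(P)$, followed by the restriction of an automorphism of $P^*$.

Proving both halves at once makes the argument short, because a maximal counterexample to the combined statement is a single morphism. No chains have to be manipulated, and no normalizer systems or $K$-normalizers appear. One lemma (Lemma 2) both eliminates the counterexample and derives the axioms afterwards.

Several ideas are borrowed. The outer induction, the group $P^*$, and the device of correcting a morphism by an automorphism trivial on $P$ come from [BCGLO]. The maximal-counterexample argument is modelled on the usual proof of Alperin's fusion theorem [Al]. Lemma 1 is due to Roberts and Shpectorov [RS]; we include its proof to keep the paper self-contained.

## 2. Two lemmas

If $X\le R\le N_S(X)$ and $h$ is a morphism defined on $R$, then $h(R)\le N_S(h(X))$, and $hc_xh^{-1}=c_{h(x)}$ on $h(X)$ for all $x\in R$. We use this without comment.

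**Lemma 1** ([RS]). *A class is saturated if and only if it has a fully automized, receptive member.*

*Proof.* In a saturated class, any fully normalized member will do.

Conversely, let $Y$ be fully automized and receptive, and let $X$ be any conjugate of $Y$. By Sylow's theorem, some isomorphism $X\to Y$ carries $\operatorname{Aut}_S(X)$ into $\operatorname{Aut}_S(Y)$. It extends to $g\colon N_S(X)\to N_S(Y)$. Since $g(C_S(X))\le C_S(Y)$ and $X$ is arbitrary, $Y$ is fully centralized. If $X$ is fully normalized, then $g$ is onto, so $X$ is fully centralized and fully automized. This proves (I).

If $X$ is fully centralized, then $g(C_S(X))=C_S(Y)$. Let $\theta\colon W\to X$ be an isomorphism. As $N_\theta\le N_{g\theta}$, the map $g\theta$ extends to $e\colon N_\theta\to N_S(Y)$. Each element of $e(N_\theta)$ acts on $Y$ as some element of $g(N_S(X))$ does, so
$$
e(N_\theta)\le g(N_S(X))\,C_S(Y)=g(N_S(X)).
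$$
Thus $g^{-1}e$ extends $\theta$ to $N_\theta$. This proves (II). ∎

For $P\trianglelefteq Q\le S$, put
$$
N(P,Q)=N_S(P)\cap N_S(Q),\qquad
A(P,Q)=\{\delta|_P\mid \delta\in\operatorname{Aut}_{\mathcal F}(Q),\ \delta(P)=P\}.
$$
Thus $A(P,Q)$ is the group of automorphisms of $P$ that extend to automorphisms of $Q$. It contains $\operatorname{Aut}_{N(P,Q)}(P)$, and it has $\operatorname{Aut}_Q(P)$ as a normal subgroup.

**Lemma 2.** *Let $P\trianglelefteq Q\le S$, where the class of $Q$ is saturated. Let $U$ be a Sylow $p$-subgroup of $A(P,Q)$. Then there is a morphism $f\colon P\to S$ with the following properties.*

**(a)** ${}^fU\le\operatorname{Aut}_S(f(P))$.

**(b)** *Let $\theta\colon P'\to P$ be an isomorphism that extends to an isomorphism $Q'\to Q$. If $P'\le R\le N(P',Q')$ and ${}^\theta\!\operatorname{Aut}_R(P')\le U$, then $f\theta$ extends to $R$.*

*Proof.* Let
$$
M=\{\delta\in\operatorname{Aut}_{\mathcal F}(Q)\mid \delta(P)=P,\ \delta|_P\in U\}.
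$$
Let $C$ be the kernel of the surjective restriction map $M\to U$, and let $V$ be a Sylow $p$-subgroup of $M$. Since $U$ is a $p$-group, $M=VC$.

Choose a fully automized, receptive conjugate $Q_0$ of $Q$. By Sylow's theorem, there is an isomorphism $e\colon Q\to Q_0$ with ${}^eV\le\operatorname{Aut}_S(Q_0)$. Put $f=e|_P$. As $V$ restricts onto $U$, (a) holds.

For (b), let $k\colon Q'\to Q$ be an isomorphism extending $\theta$. Then ${}^k\!\operatorname{Aut}_R(Q')$ is a $p$-subgroup of $M=VC$, so ${}^{\kappa k}\!\operatorname{Aut}_R(Q')\le V$ for some $\kappa\in C$. Hence $R\le N_{e\kappa k}$. Since $Q_0$ is receptive, $e\kappa k$ extends to $N_{e\kappa k}$. This extension equals $f\theta$ on $P'$, because $\kappa$ is trivial on $P$. ∎

## 3. Proof of the theorem

### 3.1. Set-up

For $X\le S$, put
$$
X^*=\{x\in N_S(X)\mid c_x|_X\in O_p(\operatorname{Aut}_{\mathcal F}(X))\}.
$$
Then $XC_S(X)\le X^*\trianglelefteq N_S(X)$. If $X\le R\le N_S(X)$ and $h$ is a morphism defined on $R$, then
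$$
h(R\cap X^*)\le h(X)^*. \tag{1}
$$

We show that every class $\mathcal P$ is saturated, by downward induction on the order of its members. We may assume that $\mathcal P$ is not in $\mathcal H$. Only the following three facts will be used.

**(H1)** *If $X\in\mathcal P$ and $X<Q\le N_S(X)$, then the class of $Q$ is saturated.*

This is part of the induction hypothesis.

**(H2)** *Every isomorphism between members of $\mathcal P$ is a composite of isomorphisms $X\to X'$, each of which extends to some $Q$ with $X<Q\le N_S(X)$.*

By hypothesis it is a composite of isomorphisms $X\to X'$, each of which extends to some $D\in\mathcal H$. As $X\notin\mathcal H$, we have $X<D$. Take $Q=N_D(X)$.

**(H3)** *Some $X\in\mathcal P$ satisfies $X<X^*$.*

If $\mathcal P$ is not centric, take $X$ with $C_S(X)\not\le X$. If it is centric, take $X$ as in $(*)$, and note that $O_p(\operatorname{Aut}_{\mathcal F}(X))$ is the preimage of $O_p(\operatorname{Out}_{\mathcal F}(X))$.

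Fix a fully normalized $P\in\mathcal P$, and put
$$
T=N_S(P),\qquad A=\operatorname{Aut}_{\mathcal F}(P),\qquad B=A(P,P^*).
$$
By (1),
$$
A(P,Q)\le B\qquad\text{whenever } P^*\le Q\le T. \tag{2}
$$

Call a morphism $\varphi\colon P\to S$ **good** if there is a morphism $g\colon N_S(\varphi(P))\to T$ with $g\varphi\in B$, and **bad** otherwise. The inclusion $\iota\colon P\to S$ is good. For $b\in B$, the map $\varphi b$ is good if and only if $\varphi$ is.

### 3.2. The maximal counterexample

**Proposition 3.** *Every morphism $P\to S$ is good.*

*Proof.* Let $\varphi,\psi\colon P\to S$ be morphisms. A *link* from $\varphi$ to $\psi$ is a morphism $h\colon Q\to S$ such that
$$
\varphi(P)<Q\le N_S(\varphi(P))\qquad\text{and}\qquad h\varphi=\psi.
$$
Its *size* is $|Q|$. The inverse of $h$ is a link from $\psi$ to $\varphi$ of the same size. By (H2), every morphism $P\to S$ is joined to $\iota$ by a sequence of links.

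Suppose that a bad morphism exists. Then some link $h\colon Q\to S$ leads from a good morphism $\varphi$ to a bad morphism $\psi$. Among all such triples $(\varphi,\psi,h)$, choose one with $|Q|$ maximal.

Take $g\colon N_S(\varphi(P))\to T$ with $g\varphi\in B$. Then $hg^{-1}\colon g(Q)\to S$ is a link of the same size from $\iota$ to the bad morphism $\psi(g\varphi)^{-1}$. So we may assume that $\varphi=\iota$. Thus $P<Q\le T$ and $\psi=h|_P$.

Put $P'=h(P)$ and $Q'=h(Q)$. If $Q'=N_S(P')$, then $h^{-1}$ would show that $\psi$ is good. As $P$ is fully normalized, it follows that
$$
|Q|=|Q'|<|N_S(P')|\le|T|.
$$
Normalizers grow in $p$-groups, so
$$
N:=N(P,Q)>Q\qquad\text{and}\qquad N':=N(P',Q')>Q'.
$$

Since $\psi$ extends to the isomorphism $h\colon Q\to Q'$, the $p$-group ${}^{\psi^{-1}}\!\operatorname{Aut}_{N'}(P')$ lies in $A(P,Q)$. Choose a Sylow $p$-subgroup $U$ of $A(P,Q)$ containing it. By (H1), Lemma 2 applies and gives $f\colon P\to S$. By Lemma 2(b), $f\psi^{-1}$ extends to $N'$. This is a link from $\psi$ to $f$ of size greater than $|Q|$. By maximality, $f$ is bad.

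We now find an element $b\in A(P,Q)\cap B$ and a subgroup $R$ such that
$$
Q<R\le N\qquad\text{and}\qquad {}^b\!\operatorname{Aut}_R(P)\le U. \tag{3}
$$

- If $P^*\le Q$, take $R=N$, and choose $b\in A(P,Q)$ by Sylow's theorem. Then $b\in B$ by (2).

- If $P^*\not\le Q$, take $b=1$ and $R=N_{QP^*}(Q)=Q\,N_{P^*}(Q)$. Then $Q<R\le N$, since $Q<QP^*\le T$. Moreover,
$$
\operatorname{Aut}_R(P)\le \operatorname{Aut}_Q(P)\cdot\bigl(O_p(A)\cap A(P,Q)\bigr).
$$
Both factors are normal $p$-subgroups of $A(P,Q)$, so both lie in $U$.

By (3) and Lemma 2(b), $fb$ extends to $R$. This is a link of size greater than $|Q|$ from the good morphism $\iota$ to the bad morphism $fb$, contradicting maximality. ∎

### 3.3. Conclusion

By Proposition 3, each $X\in\mathcal P$ admits a morphism
$$
g_X\colon N_S(X)\to T\qquad\text{with}\qquad g_X(X)=P.
$$
Taking $X$ as in (H3) and using (1), we get $P<P^*$.

Next, each $\alpha\in A$ is good, so $g\alpha\in B$ for some automorphism $g$ of $T$ preserving $P$. By (2), $g|_P\in B$, and hence $\alpha\in B$. Thus
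$$
A(P,P^*)=A.
$$
Also $N(P,P^*)=T$, because $P^*\trianglelefteq T$.

By (H1), we may apply Lemma 2 to $P\trianglelefteq P^*$ and a Sylow $p$-subgroup $U$ of $A$. Let $f$ be the resulting morphism, and put $Y=f(P)$.

*The subgroup $Y$ is fully automized.* The group ${}^fU$ is a Sylow $p$-subgroup of $\operatorname{Aut}_{\mathcal F}(Y)$. By Lemma 2(a) it lies in the $p$-group $\operatorname{Aut}_S(Y)$. Therefore ${}^fU=\operatorname{Aut}_S(Y)$.

*The subgroup $Y$ is receptive.* Let $\theta\colon X\to Y$ be an isomorphism. Write $\theta=f\alpha g_X|_X$ with $\alpha\in A$, and put $R=g_X(N_\theta)$. Then $P\le R\le T$, and
$$
{}^\alpha\!\operatorname{Aut}_R(P)
={}^{f^{-1}\theta}\!\operatorname{Aut}_{N_\theta}(X)
\le{}^{f^{-1}}\!\operatorname{Aut}_S(Y)=U.
$$
Since $\alpha$ extends to an automorphism of $P^*$, Lemma 2(b) shows that $f\alpha$ extends to $R$. Composing this extension with $g_X$ extends $\theta$ to $N_\theta$.

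By Lemma 1, $\mathcal P$ is saturated. This completes the induction and proves the theorem. ∎

**Remark.** The argument shows that, in any fusion system over a finite $p$-group, a class satisfying (H1)–(H3) is saturated. It therefore also proves the class-by-class refinement in [GH, §2].
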